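# Copycat on the strategy: a short proof of the Rideau–Winskel characterisation of concurrent strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pre-strategy σ : S → A on an event structure is invariant under composition with copycat exactly when it is courteous and receptive, or equivalently a discrete fibration for the Scott order. We give a short proof from the definitions. The main observation is that, for such σ, the interaction of σ with copycat on the game A is the copycat event structure of S itself. Hiding one of its two copies of S leaves the other.

## 1. Introduction

We prove the main theorem of Castellan, Clairambault, Rideau and Winskel [3, Section 3]. The definitions are recalled in Section 2.

**Theorem.** For a pre-strategy σ : S → A, the following are equivalent.

- **(i)** cc_A ⊙ σ ≅ σ.
- **(ii)** σ is a discrete fibration for ⊇⁻ and for ⊆⁺.
- **(iii)** σ is a discrete fibration for the Scott order ⊑.
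- **(iv)** σ is courteous and receptive.

As in [3], the event structures may be infinite, conflict need not be binary, and the isomorphism in (i) is arbitrary.

### Previous proofs

The equivalence of (i) and (iv) is due to Rideau and Winskel [1], who called courtesy "innocence". The characterisation by fibrations is due to Winskel [2].

The paper [3] gives a more modular proof, in six steps. It represents each configuration of the composite by a minimal interaction witnessing it. It then computes the covering relation and the Scott order on these witnesses, and builds mutually inverse monotone maps on configurations.

Later work treats composition through *+-covered* configurations, those whose maximal events are positive [4, 5]. This makes the unit law quick, but only after one has described the +-covered configurations of a composite and proved that they determine a strategy up to isomorphism. It assumes courtesy and receptivity, so it addresses sufficiency only.

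Elementary treatments exist for more restricted objects: rigid-image strategies [6], and the conflict-free "augmentations" of [7], where neutrality of copycat is checked directly on the causal order. In the other direction, [8] and the recent paper of Paquet and Winskel [9] treat games with symmetry, the latter using pseudo-pullbacks and Street fibrations.

### What is new

The theorem is not new. The contribution is a simpler proof, which identifies the whole interaction before anything is hidden. The copycat construction applies to S as well as to A, and we show:

> If σ is courteous and receptive, then its interaction with copycat on A is CC_S.

Condition (iii) says literally that the two have the same states. Courtesy makes their causal orders agree. The isomorphism in (i) can then be read off on events.

Minimal witnesses and +-covered configurations never appear. No separate argument is needed for deadlock-freedom, for monotonicity, or for recovering an isomorphism of event structures from one of configurations. No result from the literature is used.

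I have not seen this route to the theorem elsewhere, although I have not compared it in detail with the proofs for games with symmetry. Several ingredients are known:

- The construction E ↦ CC_E and the description of its configurations are in [1, 2, 3].
- The detour in Step 2 below is the one used in [3] to compute immediate causality in copycat.
- Step 1 is the standard view of a discrete fibration as a pullback condition on arrows.
- Section 5 follows the plan of [1], which is to show that every composite with copycat satisfies (iv).
- Section 6 condenses the corresponding argument of [3], and is included to make the proof complete.

## 2. Definitions

### Event structures

An *event structure* E is a partially ordered set with a nonempty family of finite subsets, called *consistent*. Each [e] = {e′ : e′ ≤ e} is finite. Singletons are consistent, and consistent sets are closed under taking subsets and down-closures.

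A *configuration* is a finite, consistent, down-closed set, and C(E) is the set of configurations. Thus a set is consistent iff it lies in a configuration. We write e ⋖ e′ if e < e′ with nothing strictly between.

The parallel composition E ∥ F is the disjoint union, with componentwise order and consistency. We write its events as e₀ for e ∈ E and e₁ for e ∈ F. Its configurations are the sets x ∥ y with x ∈ C(E) and y ∈ C(F).

### Polarities

In an event structure *with polarities*, or *game*, each event is positive or negative. Write x⁺ and x⁻ for the positive and negative parts of a set x. Write x ⊆⁺ y if x ⊆ y and all events of y ∖ x are positive, and define x ⊆⁻ y likewise. The *Scott order* on configurations is

  y ⊑ x iff y⁺ ⊆ x⁺ and y⁻ ⊇ x⁻.

Equivalently, y ⊇⁻ u ⊆⁺ x for some configuration u. This factorisation is unique, since u must be x ∩ y.

### Pre-strategies

A *pre-strategy* σ : S → A is a polarity-preserving function between event structures with polarities that sends configurations to configurations and is injective on each of them. It preserves ⊆⁺, ⊇⁻ and ⊑.

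An *isomorphism* of pre-strategies on A is a bijection of events that commutes with the maps to A and preserves configurations in both directions. The last condition is equivalent to preserving and reflecting order and consistency.

A pre-strategy σ is:

- *courteous* if s ⋖ t implies σs ⋖ σt, unless s is negative and t is positive;
- *receptive* if, whenever x ∈ C(S) and a ∉ σx is negative with σx ∪ {a} ∈ C(A), there is a unique s with σs = a and x ∪ {s} ∈ C(S);
- a *discrete fibration* for R ∈ {⊆⁺, ⊇⁻, ⊑} if, whenever x ∈ C(S), y ∈ C(A) and y R σx, there is a unique x′ ∈ C(S) with x′ R x and σx′ = y.

Any x′ with the last two properties is called a *lift* of y at x.

### Copycat

For E with polarities, CC_E has the events of E ∥ E. Its order is generated by the following *steps*:

- e₀ → e′₀ and e₁ → e′₁, for e < e′;
- e₁ → e₀, for e negative;
- e₀ → e₁, for e positive.

Steps never decrease the underlying event of E, and only one step joins the two copies of an event. So this is a partial order, and

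  e₁ ≤ e′₁ iff e ≤ e′.  (1)

A finite set is consistent if its down-closure is consistent in E ∥ E. Down-closure of x ∥ y under the last two kinds of step says that x⁻ ⊆ y and y⁺ ⊆ x. Hence

  C(CC_E) = { x ∥ y : x, y ∈ C(E), y ⊑ x }.  (2)

The pre-strategy cc_A : CC_A → A^⊥ ∥ A is the identity on events. Here A^⊥ is A with polarities reversed.

### Composition with copycat

We spell out the definition of [3, Section 2] for cc_A ⊙ σ.

A *match* is a configuration m = x ∥ y of S ∥ A whose image σx ∥ y is a configuration of CC_A. By (2), this means y ⊑ σx. Let ≤ₘ be the preorder on m generated by the order of S ∥ A and the order of CC_A, the latter transported along the bijection x ∥ y ≃ σx ∥ y.

The match is *secured* if ≤ₘ is a partial order. It is *prime* if it is secured and has a greatest element, its *top*.

(The "secured bijections" of [3] are the graphs of these bijections. All are restrictions of the single function σ ∥ id, so identifying them with their domains respects inclusions and unions.)

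The *interaction* has the primes as its events, ordered by inclusion. A finite set of primes is consistent if its union is a secured match.

Call the elements s₀ of S ∥ A *hidden* and the elements a₁ *visible*. The *composite* cc_A ⊙ σ, which we write as

  τ : T → A,

is the restriction of the interaction to the primes with visible top. A prime p with top a₁ has τp = a and the polarity of a.

## 3. Two observations

Let σ be any pre-strategy. First, σ reflects order on each configuration x:

  if s, t ∈ x and σs < σt, then s < t.  (3)

Indeed, σ[t] is down-closed, so σs = σr for some r < t, and r = s by injectivity on x.

It follows that ≤ₘ is reachability, inside m, along four kinds of *edges*:

| Name | Edge | Condition |
|---|---|---|
| Hidden | s₀ → t₀ | s < t in S |
| Visible | a₁ → b₁ | a < b in A |
| In | (σs)₁ → s₀ | s negative |
| Out | s₀ → (σs)₁ | s positive |

The only other generators come from the steps (σs)₀ → (σt)₀ of CC_A, and by (3) these are Hidden edges.

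Second, a subset n of a match m inherits consistency. So n is a match iff it is down-closed for both orders generating ≤ₘ, that is, down-closed for ≤ₘ. In that case a path in m that ends in n stays in n, so ≤ₙ is the restriction of ≤ₘ. Writing [e]ₘ = {e′ ∈ m : e′ ≤ₘ e}, we obtain:

**(P)** The primes contained in a secured match m are exactly the sets [e]ₘ for e ∈ m. A finite set of primes is consistent iff some secured match contains them all.

## 4. Conditions (iii) and (iv) imply (i)

Define f : CC_S → S ∥ A on events by

  f(s₀) = s₀,  f(s₁) = (σs)₁.

It is injective on each configuration.

**Step 1. The map w ↦ fw is a bijection from C(CC_S) to the set of matches.**

By (2), it sends x ∥ x′, where x′ ⊑ x, to x ∥ σx′. The matches are the sets x ∥ y with y ⊑ σx. So the claim is exactly (iii).

**Step 2. For each w = x ∥ x′ in C(CC_S), the bijection f : w → fw is an isomorphism of preorders.**

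We compare the steps in w with the edges in fw.

Every edge is the image of a step. This is clear for Hidden edges. For Visible edges it is (3), and for In edges it follows from x⁻ ⊆ x′. For an Out edge s₀ → (σs)₁, we have σs = σs′ for some s′ ∈ x′. This s′ is positive, so it lies in x, and therefore s′ = s.

Conversely, every step maps to an edge, except perhaps a step s₁ → t₁. Such a step factors into steps with s ⋖ t, so assume s ⋖ t. By courtesy there are two cases.

- If σs ⋖ σt, the step maps to a Visible edge.
- If s is negative and t is positive, then t ∈ x, and hence s ∈ x. So fw contains the detour

  (σs)₁ → s₀ → t₀ → (σt)₁.

**Step 3. The isomorphism.**

By Steps 1 and 2, every match is secured, and c ↦ f[c] is a bijection from the events of CC_S to the primes. The top of f[c] is f(c). Therefore

  **θ(s) = f[s₁]**

defines a bijection θ : S → T with τθ = σ.

For w ∈ C(CC_S), the primes contained in fw are the f[c] with c ∈ w, by (P) and Step 2. Thus

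  θ(s) ⊆ fw iff s₁ ∈ w.  (4)

Taking w = [t₁] and using (1), we get θ(s) ⊆ θ(t) iff s ≤ t.

Let X ⊆ S be finite. By (P) and (4), θX is consistent iff X ⊆ x′ for some x ∥ x′ ∈ C(CC_S). Every x′ ∈ C(S) occurs in this way, with x = x′. So θX is consistent iff X is.

Hence θ is an isomorphism σ ≅ cc_A ⊙ σ. ∎

## 5. Condition (i) implies (iv)

Courtesy and receptivity are invariant under isomorphism. So it suffices to show that τ has both properties, for any pre-strategy σ.

**Courtesy.** Let p ⋖ q in T, with τp = a and τq = b. By (P), p = [a₁]_q. No path in q from a₁ to b₁ has a visible interior vertex c₁, since then p ⊊ [c₁]_q ⊊ q.

Take a path in q from a₁ to b₁. If it is a single edge, then a < b. In fact a ⋖ b, since a < c < b would give a path through c₁. Otherwise the path begins with an In edge and ends with an Out edge, so a is negative and b is positive.

**Receptivity.** Let z ∈ C(T), and let m = x ∥ y be its union, a secured match. By (P) and down-closure of z, we have z = { [b₁]ₘ : b ∈ y }. In particular τz = y.

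Let a ∉ y be negative with y ∪ {a} ∈ C(A). Then n = x ∥ (y ∪ {a}) is a match. No edge of n leaves a₁, because y is down-closed and contains (σx)⁻. So n is secured.

Put p = [a₁]ₙ, so that τp = a. By (P), z ∪ {p} is the set of all events of T contained in n, and it is therefore a configuration.

Suppose also that z ∪ {q} ∈ C(T) and τq = a. Since a is negative, every edge into a₁ is Visible. So each element of q other than a₁ lies in some [b₁]_q with b < a. These primes are strictly below q in T, so they belong to z. Hence q ⊆ n, and (P) gives q = [a₁]ₙ = p. ∎

## 6. Conditions (ii), (iii) and (iv) are equivalent

**(ii) ⇔ (iii).** Let y ⊑ σx factor as y ⊇⁻ z ⊆⁺ σx. If x′ is a lift of y at x, then σ carries the factorisation x′ ⊇⁻ u ⊆⁺ x to this one, by uniqueness of factorisations.

So a ⊑-lift of y at x is the same thing as a ⊆⁺-lift u of z at x, followed by a ⊇⁻-lift of y at u. This gives (ii) ⇒ (iii). For the converse, take y = z or z = σx, noting that an inclusion of configurations with equal images is an equality.

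**(iv) ⇒ (ii).** Let x ∈ C(S) and y ∈ C(A) with y ⊆ σx. Write x|y for the unique subset of x with image y. If it is not down-closed, there are s ⋖ t in x with σs ∉ y and σt ∈ y. Then σs ⋖ σt fails, since y is down-closed. So courtesy gives:

(∗) x|y is a configuration, unless there are s ⋖ t with s ∉ x|y negative and t ∈ x|y positive.

If y ⊆⁺ σx, there is no such s. So x|y is the unique lift.

For y ⊇⁻ σx, we use induction on |y ∖ σx|, the case y = σx being trivial. Remove a maximal element a of y ∖ σx from y. This gives a configuration y′, which has a unique lift x′ at x. By receptivity, y has exactly one lift of the form x′ ∪ {s}.

Every lift v ⊇⁻ x of y has this form. Indeed, the positive events of v lie in x ⊆ v|y′, and so does everything below them. By (∗), v|y′ is a configuration. It is then a lift of y′, so it equals x′.

**(ii) ⇒ (iv).** Receptivity is unique ⊇⁻-lifting for one-event extensions.

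For courtesy, suppose that s ⋖ t but not σs ⋖ σt. Then σs is maximal in σ[t]. Otherwise σs ⋖ σr for some r ≤ t, and (3) gives s < r ≤ t, so r = t.

Thus y = σ[t] ∖ {σs} is a configuration. No configuration v ⊆ [t] has image y, because [t] ∖ {s} is not down-closed. But there is such a v in each of the following cases.

- If s is positive, lift y ⊆⁺ σ[t] at [t].
- If s and t are both negative, let u = [t] ∖ {s, t}, which is a configuration since s ⋖ t. Lift σu ⊆⁻ y ⊆⁻ σ[t] successively to u ⊆⁻ v ⊆⁻ w. Uniqueness of lifts at u gives w = [t], so v ⊆ [t].

Hence s is negative and t is positive. ∎

Sections 4, 5 and 6 together prove the Theorem.

## 7. What has been eliminated

The table lists the auxiliary results used in the proof of [3], apart from the equivalences of Section 6, and what takes their place here.

| Used in [3] | Here |
|---|---|
| Configurations of copycat and of the interaction | Observations (2) and (P) |
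| Immediate causality in copycat and in secured bijections | The list of four edges |
| Deadlock-free lemma, by shortening causal loops | Automatic in Step 2 |
| Characterisation of minimal witnesses | Not needed |
| Existence and uniqueness of the minimal witness attached to a configuration of S | Not needed |
| Covering relation of the composite, and monotonicity of the two comparison maps | Not needed |
| Scott order of the composite | Not needed |
| Order-isomorphisms of configurations induce isomorphisms of event structures | Not needed, since θ is defined on events |

The saving has one source. A configuration of the composite can have many witnesses in the interaction. Both [3] and the +-covered method work with minimal witnesses, and must then recover the whole structure from them. If all witnesses are kept, they are simply the configurations of CC_S.
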